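# Broadcasting with Arbitrary Receiver Side Information under Non-Signaling Assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a transmitter that serves $K$ receivers over a discrete memoryless broadcast channel. Each receiver holds side information, correlated with the source in an arbitrary way, and wants an arbitrary function of the source and of that side information. Without assistance, this model contains index coding, computation broadcast and the transmission of correlated sources, all of which are open. We solve it when all parties share non-signaling correlations. We first derive a converse by letting the receivers decode one after another. Our main result is a scheme that meets this converse for every source, every channel and every $K$, which yields a single-letter formula for the optimal number of channel uses per source symbol. In particular, the acyclic-set bound is the exact assisted capacity of every index coding problem, and the Sun–Jafar bound is tight for every two-user computation broadcast problem. We also determine the assisted memory–load tradeoff of coded caching for large libraries, and the one-shot cost of a noiseless broadcast up to a number of bits that depends only on $K$ and the error probability.

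## I. Introduction

### A. Side Information at the Receivers of a Broadcast Channel

When the receivers of a broadcast already hold some data, one transmission can serve several of them at once. This observation underlies index coding [1], [2], computation broadcast [3] and coded caching [4].

The basic converse is the same in all three problems. A virtual user impersonates the receivers in some order and adds up what it learns at each step. This gives the acyclic-set bound for index coding [2], the bound of Sun and Jafar for computation broadcast [3], and the main bound of Yu, Maddah-Ali and Avestimehr for caching [5]. The argument is not tight in general. For index coding it can be off by a polynomial factor [6].

A noisy channel adds further difficulties. The optimal transmission of correlated sources over a broadcast channel is unknown even without side information [7], although the case where all receivers want the whole source is solved [8].

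### B. Broadcasting with Non-Signaling Assistance

A non-signaling (NS) correlation is a shared device that takes an input from each party, returns an output to each party, and cannot by itself convey information [9]. Such devices include shared randomness and all measurements on shared entangled states. The NS-assisted optimum therefore limits what any of these resources can achieve.

We determine this optimum when the side information and the demands are arbitrary. The following examples are special cases.

**Example 1.** The source consists of independent messages. Each receiver knows some of them and wants some others. Over a noiseless link, this is index coding.

**Example 2.** Each receiver stores one function of a database and wants another. The functions need not be linear, and the stored data may be noisy in a way the transmitter does not know.

**Example 3.** The receivers want correlated sources, such as overlapping sensor readings, and hear the transmitter through channels of different quality.

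#### Previous Works

NS assistance does not increase the capacity of a point-to-point memoryless channel [10]. Fawzi and Fermé asked whether it can enlarge the capacity region of a broadcast channel [11]. Yao and Jafar showed that it can [12], and studied how it can stand in for knowledge of states or messages [13]. They recently proved that the NS-assisted region of the $K$-user broadcast channel with independent private messages is Sato's region [14], [15]. They also solved the multiple access channel [16].

To our knowledge, no characterization was known for arbitrary side information and demands. The difficulty is that a receiver may feed the device with any side information it likes, including information chosen after another receiver has obtained its output. The device must remain non-signaling under all such inputs. Guessing games already show that these constraints have a nontrivial effect [17].

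### C. Main Contributions

Our contributions are the following.

- We give a single-letter formula for the optimal NS-assisted bandwidth ratio, for all finite sources, side information, demands and broadcast channels. The result of [14] is the case of independent demands without side information.
- For a noiseless link, we determine the one-shot cost of any finite broadcast problem up to an additive constant. No statistical assumption is needed.
- We deduce the NS-assisted solutions of computation broadcast, of index coding and general message sets, and of coded caching with a large library.

The main tool is a completion lemma. It turns any family of lower bounds on the receivers' output probabilities into an NS device, provided that no ordering of the receivers rules this out by too small a margin.

Some ingredients come from earlier work. Releasing an answer only after a typicality test is the authentication idea of Yao and Jafar [14]. Hiding an input-dependent law inside a fixed dominating law is used for NS channel simulation in [18]. The inclusion–exclusion coordinates for NS devices are those of Collins and Gisin [19], and relaxations of the NS equalities to inequalities were studied by Lancien and Winter [20].

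*Notations.* Logarithms are in base two, $[K]=\{1,\dots,K\}$ and $(z)_+=\max(z,0)$. For $S\subseteq[K]$, we write $v_S=(v_k)_{k\in S}$. A *list* $\pi=(\pi_1,\dots,\pi_s)$ is a nonempty sequence of distinct receivers, and $S(\pi)$ is the set of its entries. There are fewer than $e\,K!$ lists. Once a list is fixed, we relabel its entries as $1,\dots,s$ and write $U_{\le j}=(U_1,\dots,U_j)$, and similarly $U_{<j}$. All alphabets are finite.

## II. System Model

### A. Transmission Model

A memoryless source emits $(W,U_1,\dots,U_K)\sim P$. The transmitter observes $W^n$, and receiver $k$ observes $U_k^n$. Receiver $k$ wants the sequence $V_k^n$ obtained letter by letter from

$$V_k=g_k(W,U_k).$$

The transmitter makes $m$ uses of a memoryless channel $N(y_1,\dots,y_K|x)$, whose marginals are denoted by $N_k(y_k|x)$.

To exclude trivial cases, we assume that $H(V_k|U_k)>0$ and that $N_k$ has positive capacity, for every $k$.

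### B. Assistance Model

**Definition 1 (NS box).** A conditional law of one output per party, given one input per party, is an *NS box* if summing over the output of any party gives a function that does not depend on that party's input.

An NS-assisted code is an NS box

$$B\big(x,\hat v_1,\dots,\hat v_K\,\big|\,w,(u_1,y_1),\dots,(u_K,y_K)\big),$$

in which each symbol stands for a whole block. The transmitter enters $w$ and sends its output $x$ over the channel. Receiver $k$ enters $(u_k,y_k)$ and obtains its estimate $\hat v_k$. The resulting joint law is

$$P^n(w,u)\,B(x,\hat v|w,u,y)\,N^m(y|x). \tag{1}$$

This is a probability law, because the marginal of $x$ under $B$ depends only on $w$.

**Remark 1.** Summing (1) over the other receivers shows that the error probability of receiver $k$ depends on $P$ and $N$ only through $P_{WU_k}$ and $N_k$.

### C. Bandwidth Ratio

A ratio $\kappa$ is *achievable* if there are NS-assisted codes with $m=\lfloor\kappa n\rfloor$ such that $\Pr(\hat V_k^n\ne V_k^n)\to0$ for every $k$ as $n\to\infty$. The infimum of the achievable ratios is denoted by $\kappa^{\rm NS}$.

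## III. Main Results

We first recall the channel quantity that appears in [14], [15]. For a nonempty $S\subseteq[K]$ and an input law $P_X$, let

$$c(S,P_X)=\min_{\tilde N} I(X;Y_S),$$

where $\tilde N$ ranges over the channels from $X$ to $Y_S$ with marginals $N_k$, $k\in S$. This is a minimum of a continuous function over a fixed compact set, so it is continuous in $P_X$.

The corresponding source quantity depends on an order.

**Definition 2 (Sequential entropy).** For a list $\pi$ of length $s$, let

$$h(\pi)=\max_q\ \sum_{j=1}^s H_q\big(V_j\,\big|\,U_{\le j},V_{<j}\big). \tag{2}$$

Here $q$ ranges over the laws of $(W,U_1,\dots,U_s)$ with $q_{WU_j}=P_{WU_j}$ for all $j$, and $V_j=g_j(W,U_j)$.

Our assumptions give $h(\pi)>0$. With the convention that division by zero gives $+\infty$, define

$$\kappa^\star=\min_{P_X}\ \max_{\pi}\ \frac{h(\pi)}{c(S(\pi),P_X)}. \tag{3}$$

The uniform input shows that $\kappa^\star$ is finite.

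### A. Converse

**Theorem 1.** *Every achievable ratio satisfies $\kappa\ge\kappa^\star$.*

*Proof.* We use the following lemma, which is proved in Appendix A.

**Lemma 1.** *Let the inputs $(W,U_1,\dots,U_s)$ of an NS-assisted code have an arbitrary joint law, and let the channel to these $s$ receivers be memoryless. Suppose that $V_j$ is a function of $(W,U_j)$, that $V_j$ and $\hat V_j$ lie in a common set of at most $2^\ell$ elements, and that $\Pr(\hat V_j\neq V_j)\le\varepsilon$ for each $j$. Then*

$$\sum_{j=1}^s H(V_j|U_{\le j},V_{<j})\le\sum_{t=1}^m I(X_t;Y_{\le s,t})+2s^2(1+\varepsilon\ell). \tag{4}$$

Consider a sequence of codes with vanishing error. Let $\bar P_n$ be the average over $t$ of the law of $X_t$. It is determined by the box and the law of $W^n$.

Fix a list $\pi$. Replace the source by a maximizer in (2), and the channel by a minimizer for $c(S(\pi),\bar P_n)$. These changes do not affect $\bar P_n$, and by Remark 1 they do not affect the error probabilities.

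We now apply Lemma 1 to the blocks, with $\ell=O(n)$. Mutual information is concave in the input law, so

$$n\,h(\pi)\le m\,c(S(\pi),\bar P_n)+o(n).$$

Pass to a subsequence along which $\bar P_n$ converges to some $P_X$. Then $h(\pi)\le\kappa\,c(S(\pi),P_X)$ for all lists simultaneously. ∎

### B. Achievability

**Theorem 2.** *Every $\kappa>\kappa^\star$ is achievable. Hence $\kappa^{\rm NS}=\kappa^\star$.*

*Proof.* The scheme is constructed in Section V and analyzed in Section VI. ∎

**Remark 2.** The source and the channel enter (3) through separate quantities, and the optimal scheme draws the channel input independently of the source. However, no single rate describes the interface between them. There is one constraint for each list.

**Remark 3.** If each $U_k$ is a function of $W$, then the only law allowed in (2) is the true one. In general the maximum matters. Let $V_1$ and $V_2$ be independent uniform bits, and let $U_1$ and $U_2$ be copies of $V_2$ erased independently with probability $p$. The true law gives $1+p^2$ for the list $(1,2)$. Making the erasures coincide gives $h(1,2)=1+p$.

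### C. One-Shot Broadcast over a Noiseless Link

The same scheme applies without any source statistics. Let $\mathcal A_k$ be a set of *admissible* pairs $(w,u_k)$. For a nonempty $S$, define $\chi_S(v_S|u_S)=1$ if there is a $w$ such that

$$(w,u_k)\in\mathcal A_k\quad\text{and}\quad v_k=g_k(w,u_k)\qquad\text{for all }k\in S,$$

and $\chi_S(v_S|u_S)=0$ otherwise.

**Definition 3 (Sequential count).** For a list $\pi$ of length $s$, let

$$\Lambda(\pi)=\max_{u_1}\sum_{v_1}\ \max_{u_2}\sum_{v_2}\cdots\max_{u_s}\sum_{v_s}\chi_{S(\pi)}(v_{\le s}|u_{\le s}),$$

and let $\Lambda^\star=\max_\pi\Lambda(\pi)$.

**Theorem 3.** *Suppose that all receivers observe the same noiseless symbol from an alphabet of size $L$. Let $0<\varepsilon<1/K$. Let $L_\varepsilon$ be the least $L$ for which an NS-assisted code makes each receiver $k$ err with probability at most $\varepsilon$ on every pair in $\mathcal A_k$. If $\Lambda^\star\ge1$, then*

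$$(1-K\varepsilon)\,\Lambda^\star\le L_\varepsilon\le\big\lceil e\,K!\,\Lambda^\star/\varepsilon\big\rceil.$$

*Proof.* See Appendix B. ∎

### D. Consequences

**Corollary 1 (Computation broadcast).** *Over a common noiseless link, the optimal number of bits per source symbol is $\max_\pi h(\pi)$.*

*Proof.* For the noiseless binary channel, $c(S,P_X)=H(X)$ for every $S$, and the uniform input maximizes it. ∎

For two receivers whose side information is known to the transmitter, this number is the larger of

$$H(V_1|U_1)+H(V_2|U_1,U_2,V_1)$$

and the same expression with the indices exchanged. This is the converse of Sun and Jafar, who showed that it is tight for linear functions but not in general [3]. With NS assistance it is always tight.

**Corollary 2 (Arbitrary message sets and index coding).** *Let $W$ consist of independent components with entropies $R_i>0$. Suppose that receiver $k$ knows the components in a set $A_k$ and wants those in a nonempty set $D_k$ disjoint from $A_k$. For a list $\pi$, put*

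$$J(\pi)=\bigcup_{j=1}^s\big(D_j\setminus(A_1\cup\dots\cup A_j)\big).$$

*Then $\kappa^{\rm NS}\le1$ if and only if some $P_X$ satisfies*

$$\sum_{i\in J(\pi)}R_i\le c(S(\pi),P_X)\qquad\text{for every list }\pi.$$

*For index coding, where $D_k=\{k\}$ and the link is noiseless, the optimal number of bits per source symbol is $\max_I\sum_{i\in I}R_i$. The maximum is over the sets $I$ that induce an acyclic subgraph of the side-information digraph.*

*Proof.* The $j$th term of (2) is the entropy of the components that receiver $j$ wants, that no earlier receiver wants, and that none of the first $j$ receivers knows. These terms add up to $\sum_{i\in J(\pi)}R_i$.

In index coding, no member of $J(\pi)$ knows the message of a later member, so $J(\pi)$ is acyclic. Conversely, every nonempty acyclic set can be listed so that no member knows the message of a later one. It then equals $J(\pi)$. ∎

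For symmetric side information and unit entropies, the assisted rate is thus the independence number of the graph. The $r$th lexicographic power of the five-cycle has $K=5^r$ receivers, independence number $2^r$ and unassisted rate $(5/2)^r$ [6]. NS assistance therefore gains a factor $K^{\log_5(5/4)}$ on these graphs.

We next consider coded caching [4]. There are $N_{\rm f}\ge K$ independent uniform files of $F$ bits each. Every receiver stores an arbitrary function of the library, of at most $\gamma N_{\rm f}F$ bits. Once the requests are announced, the transmitter broadcasts $RF$ bits using an NS-assisted code. Let $R^{\rm NS}$ be the infimum of the loads $R$ that allow vanishing error for all requests as $F\to\infty$.

**Corollary 3 (Coded caching).** *For rational $\gamma\in(0,1)$,*

$$\sum_{k=1}^K\Big(1-\frac{k\gamma N_{\rm f}}{N_{\rm f}-k+1}\Big)_+\le R^{\rm NS}\le\sum_{k=1}^K(1-k\gamma)_+.$$

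*In particular, $R^{\rm NS}\to\sum_{k=1}^K(1-k\gamma)_+$ as $N_{\rm f}\to\infty$.*

*Proof.* See Appendix C. ∎

If $1/\gamma$ is an integer and $K\ge1/\gamma$, the limit equals $(1-\gamma)/(2\gamma)$. This is exactly half of the load that the Maddah-Ali–Niesen scheme approaches with many users.

## IV. A Simple Example

We illustrate the construction on the five-cycle. There are five messages from an alphabet of size $b$. Receiver $k$ wants $w_k$ and knows $u_k=(w_{k-1},w_{k+1})$, with indices modulo five. Without assistance, the optimal broadcast length is $\frac52\log b$ to first order [6]. We show that $2\log b+O(1)$ bits suffice with assistance.

### A. An Ideal Rule

Give the transmitter a uniform password $x\in[L]$, which it broadcasts. Receiver $k$ obtains $w_k$ if it enters both the correct password and the correct side information. Otherwise it obtains an erasure $\bot$.

This rule always succeeds, but it signals. A receiver that guesses the password learns its message with probability $1/L$ without listening to the channel.

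### B. Masking the Leak

Suppose that the receivers had an NS box $Q$ of their own, unrelated to the messages, with two properties. It usually returns erasures to everyone, and it produces every set of answers that the ideal rule could leak with probability at least $1/L$.

The leak could then be hidden inside $Q$. With small probability, the device would abandon the ideal rule and return decoy answers. The decoys would be chosen so that the receivers' overall output law is exactly $Q$, whatever the messages are.

### C. Counting the Decoys

Query the receivers one at a time. If a neighbor of receiver $k$ has already been queried, its input fixes $w_k$, and only one answer of receiver $k$ needs to be covered. Otherwise, all $b$ answers need to be covered.

The receivers of the second kind form an independent set, so there are at most two of them. Hence $\Lambda(\pi)\le b^2$ for each of the $325$ lists.

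Lemma 2 below shows that such counts are enough to construct $Q$. The resulting error probability is at most $325\,b^2/L$.

## V. The Coding Scheme

In this section, whole blocks are treated as single symbols. We write $a_k=(u_k,y_k)$ for the input of receiver $k$, and $a=(a_1,\dots,a_K)$. A receiver's output is either a possible value of $V_k$ or an additional symbol $\bot$. Sums over $v_k$ exclude $\bot$ unless stated otherwise.

### A. Completing a Family of Lower Bounds

For a nonnegative function $f$, define

$$M_kf=\max_{a_k}\sum_{v_k}f.$$

The operator $M_k$ is monotone, positively homogeneous and subadditive.

**Lemma 2 (Completion).** *For each nonempty $S\subseteq[K]$, let $t_S(v_S|a_S)\ge0$ be given. Suppose that*

$$\eta=\sum_\pi M_{\pi_1}\cdots M_{\pi_s}\,t_{S(\pi)}\le1.$$

*Put $t_\emptyset=1-\eta$. Then there is an NS box $Q$ among the receivers such that*

$$Q(v_S,\bot_{S^c}|a)\ge t_S(v_S|a_S)\qquad\text{for all }S\subseteq[K],\ v_S,\ a.$$

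*Proof.* Define functions $F_S(v_S|a_S)$ for nonempty $S$ by downward induction on $|S|$:

$$F_S=t_S+\sum_{k\notin S}M_kF_{S\cup\{k\}}.$$

Set $F_\emptyset=1$. Expanding the recursion and using subadditivity gives $\sum_kM_kF_{\{k\}}\le\eta$. Therefore, for every $S$, including the empty set, and every input $a$,

$$F_S\ge t_S+\sum_{k\notin S}\sum_{v_k}F_{S\cup\{k\}}. \tag{5}$$

Now define

$$Q(v_S,\bot_{S^c}|a)=\sum_{T\supseteq S}(-1)^{|T\setminus S|}\sum_{v_{T\setminus S}}F_T(v_T|a_T). \tag{6}$$

*Lower bound.* Fix $S$, $v_S$ and $a$. Write the right side of (6) as $G_0-G_1+G_2-\cdots$, where $G_j\ge0$ collects the sets $T$ with $|T\setminus S|=j$.

Apply (5) to each such $T$, and sum over $T$ and $v_{T\setminus S}$. Every set with $j+1$ additional elements appears $j+1$ times on the right. Hence $G_j\ge(j+1)G_{j+1}\ge G_{j+1}$.

The alternating sum is thus at least $G_0-G_1$. By (5), this is at least $t_S\ge0$.

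*Non-signaling and normalization.* Fix a receiver $k$ and a set $S$ not containing it. Summing over all outputs of receiver $k$, including $\bot$, amounts to adding (6) for $S$ to the sum over $v_k$ of (6) for $S\cup\{k\}$.

The terms with $k\in T$ cancel in pairs. What remains is (6) restricted to the sets $T\subseteq[K]\setminus\{k\}$, which does not involve $a_k$. Removing all the receivers in this way leaves the total mass $F_\emptyset=1$. ∎

### B. The Ideal Rule

Choose a law $p$ for the channel input. For each receiver, choose a set $\mathcal A_k$ of pairs $(w,u_k)$ and a set $\mathcal B_k$ of pairs $(x,y_k)$.

Given $(x,w)$, the ideal rule returns $g_k(w,u_k)$ to receiver $k$ if

$$(w,u_k)\in\mathcal A_k\quad\text{and}\quad(x,y_k)\in\mathcal B_k,$$

and returns $\bot$ otherwise. Denote the resulting deterministic box by $E_{x,w}(\hat v|a)$. It is NS among the receivers, since each output depends on only one receiver's input. So is its average

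$$\bar E_w=\sum_xp(x)E_{x,w}.$$

For a nonempty $S$, let

$$\beta_S=\max_{y_S}\ p\{x:(x,y_k)\in\mathcal B_k\text{ for all }k\in S\}.$$

The receivers in $S$ can all be answered only if they all pass both tests. Therefore, for every $w$,

$$\bar E_w(v_S,\bot_{S^c}|a)\le\beta_S\,\chi_S(v_S|u_S). \tag{7}$$

### C. The Non-Signaling Code

**Proposition 1.** *Suppose that*

$$\eta=\sum_\pi\beta_{S(\pi)}\Lambda(\pi)\le1.$$

*Then there is an NS box $B$ such that*

$$B(x,\hat v|w,a)\ge(1-\eta)\,p(x)\,E_{x,w}(\hat v|a)$$

*for all arguments.*

*Proof.* Apply Lemma 2 with $t_S=\beta_S\chi_S$. The resulting box satisfies

$$Q\ge(1-\eta)\bar E_w\qquad\text{for every }w. \tag{8}$$

For the all-erasure output, this holds because $Q\ge1-\eta$ there. For every other output, it follows from (7).

Define

$$B(x,\hat v|w,a)=p(x)\Big[(1-\eta)E_{x,w}(\hat v|a)+Q(\hat v|a)-(1-\eta)\bar E_w(\hat v|a)\Big].$$

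By (8), this function is nonnegative and satisfies the claimed inequality. Its sum over $\hat v$ is $p(x)$, so it is normalized.

Its sum over $x$ is $Q(\hat v|a)$, which does not depend on $w$. Its sum over any $\hat v_k$, including $\bot$, does not depend on $a_k$, because this is true of each of the three terms. Hence $B$ is an NS box. ∎

Each receiver finally replaces $\bot$ by an arbitrary fixed value, which preserves the NS property. By (1), the probability that some receiver errs is at most

$$\eta+\sum_{k=1}^K\Big(\Pr\{(W,U_k)\notin\mathcal A_k\}+\Pr\{(X,Y_k)\notin\mathcal B_k\}\Big), \tag{9}$$

where $X\sim p$ and $Y_k$ is the corresponding channel output.

## VI. Proof of Theorem 2

Fix $\kappa>\kappa^\star$. Choose $P_X$ such that

$$h(\pi)<\kappa\,c(S(\pi),P_X)\qquad\text{for every list }\pi. \tag{10}$$

Let $m=\lfloor\kappa n\rfloor$, $p=P_X^m$ and $\delta>0$. Let $\mathcal A_k$ contain the pairs of blocks whose joint type is within $\delta$ of $P_{WU_k}$ in $\ell_1$ distance. Let $\mathcal B_k$ contain those whose joint type is within $\delta$ of $P_XN_k$.

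By the law of large numbers, the probabilities in (9) vanish. It remains to show that $\eta\to0$. We use two standard facts about types [21]: there are polynomially many of them, and a conditional type class with conditional entropy $H$ contains at most $2^{nH}$ sequences of length $n$.

**Source term.** Fix a list $\pi$, and let $S=S(\pi)$. Let $h_\delta(\pi)$ be the maximum in (2) when each marginal $q_{WU_j}$ is only required to be within $\delta$ of $P_{WU_j}$.

Let $\tau$ be a type of $(W,U_{\le s})$ satisfying these requirements, extended to $V_{\le s}$ through the functions $g_j$. Let $e_j^\tau$ be the indicator that $(u_{\le j},v_{\le j})$ has the corresponding marginal type, with $e_0^\tau=1$. Then

$$\chi_S\le\sum_\tau e_s^\tau.$$

If $e_{j-1}^\tau=0$, then $e_j^\tau=0$. Otherwise, for any $u_j$, the blocks $v_j$ with $e_j^\tau=1$ lie in a single conditional type class. Consequently,

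$$\max_{u_j}\sum_{v_j}e_j^\tau\le2^{nH_\tau(V_j|U_{\le j},V_{<j})}\,e_{j-1}^\tau.$$

Applying this for $j=s,\dots,1$ and using subadditivity, we obtain

$$\Lambda(\pi)\le\operatorname{poly}(n)\,2^{nh_\delta(\pi)}. \tag{11}$$

**Channel term.** Let $c_\delta(S)$ be the minimum of $I_\tau(X;Y_S)$ over the laws $\tau$ whose $(X,Y_k)$ marginal is within $\delta$ of $P_XN_k$ for each $k\in S$.

Fix $y_S$ and such a joint type $\tau$. At most $2^{mH_\tau(X|Y_S)}$ input blocks have joint type $\tau$ with $y_S$. Each has probability at most $2^{-mH_\tau(X)}$ under $P_X^m$. Hence

$$\beta_S\le\operatorname{poly}(m)\,2^{-mc_\delta(S)}. \tag{12}$$

**Conclusion.** By compactness and the continuity of entropy, $h_\delta(\pi)\to h(\pi)$ and $c_\delta(S)\to c(S,P_X)$ as $\delta\to0$. By (10), we can therefore fix $\delta$ so that $h_\delta(\pi)<\kappa\,c_\delta(S(\pi))$ for all lists.

Inequalities (11) and (12) now show that $\eta$ decays exponentially in $n$. Proposition 1 applies for large $n$, and the error bound (9) tends to zero. ∎

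## VII. Conclusion

We have characterized lossless broadcasting with arbitrary side information and demands under NS assistance. The only obstruction is sequential decoding, evaluated under the worst couplings of the side information and of the channel outputs.

The formula is also a converse for entanglement-assisted and unassisted codes. Any stronger converse for these codes must use a property that NS boxes lack, such as the possibility of running one decoder on several inputs.

Our results do not determine the unassisted or entanglement-assisted optima. Lossy reconstruction with arbitrary side information is also left open, since the joint law of the reconstructions may then depend on the couplings.

## Appendix A: Proof of Lemma 1

We restrict the box to the transmitter and the $s$ receivers, which is possible by the NS property. Let $\tilde N$ be the channel to these receivers, and let

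$$\mathsf P(w,u,x,y,\hat v)=P(w,u)\,B(x,\hat v|w,u,y)\,\tilde N^m(y|x)$$

be the law of the system. Let $\mu$ be the product over $t$ of the laws of $Y_{\le s,t}$ under $\mathsf P$. Disconnecting the channel gives the probability law

$$\mathsf Q(w,u,x,y,\hat v)=P(w,u)\,B(x,\hat v|w,u,y)\,\mu(y).$$

Under $\mathsf P$, the law of $Y$ given $X$ is $\tilde N^m$. Therefore

$$D(\mathsf P\|\mathsf Q)=\mathbb E_{\mathsf P}\log\frac{\tilde N^m(Y|X)}{\mu(Y)}=\sum_{t=1}^mI(X_t;Y_{\le s,t}). \tag{13}$$

The sum of $B$ over $x$ does not depend on $w$. Hence the marginal of $\mathsf Q$ on $(w,u,\hat v)$ is $P(w,u)Q(\hat v|u)$, where

$$Q(\hat v|u)=\sum_y\mu(y)B(\hat v|u,y).$$

This is an NS box among the receivers. The marginal of its first $j$ outputs depends only on $u_{\le j}$, so it factors as

$$Q(\hat v|u)=\prod_{j=1}^sQ_j(\hat v_j|u_{\le j},\hat v_{<j}).$$

Data processing for relative entropy, followed by Gibbs' inequality for each factor, gives

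$$D(\mathsf P\|\mathsf Q)\ge\sum_{j=1}^sH(\hat V_j|U_{\le j},\hat V_{<j})-H(\hat V_{\le s}|W,U_{\le s}). \tag{14}$$

Put $\varphi=1+\varepsilon\ell$. By Fano's inequality, both $H(V_j|\hat V_j)$ and $H(\hat V_j|V_j)$ are at most $\varphi$. Since $V_j$ is a function of $(W,U_j)$, the last entropy in (14) is at most $s\varphi$. Moreover,

$$
\begin{aligned}
H(V_j|U_{\le j},V_{<j})&\le H(V_j|\hat V_j)+H(\hat V_j|U_{\le j},\hat V_{<j})+H(\hat V_{<j}|V_{<j})\\
&\le H(\hat V_j|U_{\le j},\hat V_{<j})+j\varphi.
\end{aligned}
$$

Combining these bounds with (13) and (14) gives (4), because $s+s(s+1)/2\le2s^2$. ∎

## Appendix B: Proof of Theorem 3

**Upper bound.** Take $p$ uniform on $[L]$ and $\mathcal B_k=\{(x,y_k):y_k=x\}$. Then $\beta_S=1/L$, and so $\eta\le e\,K!\,\Lambda^\star/L$. For the stated value of $L$, this is at most $\varepsilon$. The ideal rule is correct on every admissible pair, so Proposition 1 gives the claim.

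**Lower bound.** Let $B$ be a code with error at most $\varepsilon$. Fix a list $\pi$, and let $S=S(\pi)$. Define

$$Q(v_S|u_S)=\frac1L\sum_{z\in[L]}B\big(v_S\,\big|\,u_S,\ y_k=z\text{ for all }k\in S\big).$$

This box is NS and does not depend on $w$.

Suppose that $\chi_S(v_S|u_S)=1$, with witness $w$. On the inputs $(w,u_S)$, each receiver in $S$ errs with probability at most $\varepsilon$. The union bound gives

$$1-K\varepsilon\le\sum_xB\big(x,v_S\,\big|\,w,u_S,\ y_k=x\text{ for all }k\in S\big)\le L\,Q(v_S|u_S).$$

Thus $(1-K\varepsilon)\chi_S\le LQ$ everywhere.

Apply the alternating maxima and sums of Definition 3 to both sides. For the NS box $Q$, each sum removes the dependence on the input over which the next maximum is taken, so the result is $1$. It follows that $(1-K\varepsilon)\Lambda(\pi)\le L$. ∎

## Appendix C: Proof of Corollary 3

**Upper bound.** Choose an integer $f$ such that $\gamma f$ is an integer. Cut each file into blocks of $f$ symbols over a sufficiently large field of characteristic two. View each block as a polynomial of degree less than $f$.

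For each block of each file, every receiver stores $\gamma f$ evaluations, and different receivers use disjoint evaluation points. Any $j$ caches then leave a fraction $(1-j\gamma)_+$ of each file undetermined.

Take one block from every file as a source letter. For any requests and any list, the $j$th term of (2) is at most $(1-j\gamma)_+$, in units of one block. Corollary 1 gives the upper bound.

**Lower bound.** We follow the averaging argument of [5], with Lemma 1 in place of the classical decoding step. Let $Z_k$ be the cache of receiver $k$, and let $W_1,\dots,W_{N_{\rm f}}$ be the files. For distinct requests $d_1,\dots,d_K$, Lemma 1 gives

$$RF+o(F)\ge\sum_{k=1}^KH\big(W_{d_k}\,\big|\,Z_{\le k},W_{d_1},\dots,W_{d_{k-1}}\big).$$

Average over all tuples of distinct requests. Fix $d_1,\dots,d_{k-1}$. Under the conditioning in the $k$th term, the remaining $N_{\rm f}-k+1$ files have joint entropy at least

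$$(N_{\rm f}-k+1)F-k\gamma N_{\rm f}F.$$

By subadditivity, the average of the $k$th term over $d_k$ is at least this quantity divided by $N_{\rm f}-k+1$. It is also nonnegative. Dividing by $F$ and letting $F\to\infty$ proves the lower bound. ∎
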